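\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Polynomial stability for the CH equation]{Polynomial-in-time stability for the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
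\subjclass[2020]{Primary: 35Q53, 35B35; Secondary: 37K15, 34B20}
\keywords{Camassa--Holm equation, conservative solution, Lipschitz metric, Weyl function}

\begin{abstract}
We show that nearby conservative solutions of the Camassa--Holm equation on the line stay close for polynomially long times. In the Wasserstein-type metric of Carrillo, Grunert, and Holden, data at distance $\delta$ remain at distance $O(\delta^{c})$ up to time $\delta^{-c}$, whereas the known Lipschitz estimates reach times of order $\log(1/\delta)$. The constants depend only on the energy, and wave breaking is allowed. Consequently, for every $\theta>0$ there is a H\"older equivalent metric in which the flow has Lipschitz constant $(1+|t|)^{1+\theta}$. A peakon-antipeakon example shows that the power cannot be less than one, and that in the original metric the Lipschitz constant does grow exponentially.
\end{abstract}
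\maketitle

\section{Introduction}

This paper concerns weak conservative solutions of the Camassa--Holm (CH) equation \cite{CH},
\begin{equation}\label{eq:CH}
u_t+uu_x+p_x=0,\qquad \mu_t+(u\mu)_x=(u^3-2pu)_x,
\end{equation}
where
\begin{equation*}
p=\tfrac14e^{-|\cdot|}*(u^2+\mu).
\end{equation*}
The phase space $\D$ consists of the pairs $X=(u,\mu)$ in which $u\in H^1(\Real)$ and $\mu$ is a finite positive measure with absolutely continuous part $(u^2+u_x^2)dx$. The conservative solutions $X(t)$, $t\in\Real$, form a flow on $\D$ that preserves the energy $\mu(\Real)$; see \cite{BC,HR}, and \cite{BCZ} for uniqueness. Our aim is to determine for how long two solutions with nearby data stay close.

Because of wave breaking, the flow is not continuous in $H^1$, and stability has to be measured in adapted metrics. Bressan and Fonte \cite{BF} used an optimal transportation problem for this purpose, and Grunert, Holden, and Raynaud \cite{GHR1,GHR2} minimized over Lagrangian relabelings. An explicit metric was found by Carrillo, Grunert, and Holden \cite{CGH}. The measure $\nu=(2p-u^2)dx+\mu$ is positive and has mass $A^2=2\mu(\Real)$. Let
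\begin{equation*}
G(x)=\nu((-\infty,x)),\qquad \Y(\eta)=\sup\{x\mid G(x)<A^2\eta\},\quad 0<\eta<1.
\end{equation*}
With norms in $L^2([0,1])$, their distance is
\begin{equation*}
\begin{split}
d(X_1,X_2)={}&\norm{A_1\Y_1-A_2\Y_2}+\norm{A_1u_1\circ\Y_1-A_2u_2\circ\Y_2}\\
&+\norm{A_1p_1^{1/2}\circ\Y_1-A_2p_2^{1/2}\circ\Y_2}+|A_1-A_2|.
\end{split}
\end{equation*}
A product with $A_j=0$ is read as zero, and $d$ is finite if the $\mu_j$ have finite second moments. The main theorem of \cite{CGH} states that
\begin{equation}\label{eq:old}
d(X_1(t),X_2(t))\le e^{Kt}d(X_1(0),X_2(0)),
\end{equation}
where $K$ depends on the energies. The estimates in \cite{BF,GHR1,GHR2} are exponential as well, so all of them control a perturbation of size $\delta$ up to times of order $\log(1/\delta)$. This contrasts with the Hunter--Saxton equation, for which the constant is polynomial in $t$ \cite{CGH0}. For the CH equation, stability over longer times is known near peakons and solitons, see, e.g., \cite{CS,Mol,CLLW}. We know of no such result for general data.

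Our main result replaces the exponential in \eqref{eq:old} by an almost linear factor, at the price of a H\"older exponent.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$, and for every $C>0$ a constant $K$, with the following property. Let $X_1,X_2$ be conservative solutions with energies at most $C$, and let $\delta=d(X_1(0),X_2(0))$. Then
\begin{equation}\label{eq:main}
d(X_1(t),X_2(t))\le K(1+|t|)^{1+\theta}\max(\delta,\delta^{\theta\gamma})
\qquad\text{for all }t\in\Real,\ 0<\theta\le1.
\end{equation}
In particular, if $0<\delta\le1$, the distance is at most $4K\delta^{\gamma/2}$ for $|t|\le\delta^{-\gamma/4}$.
\end{theorem}

There is a companion estimate in the uniform norm. Since
\begin{equation}\label{eq:mup}
\mu=2p-u^2-2p_{xx},
\end{equation}
the expression $d_\infty(X_1,X_2)=\norm{u_1-u_2}_{L^\infty}+\norm{p_1-p_2}_{L^\infty}$ is a metric on all of $\D$.

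\begin{theorem}\label{thm:sup}
There is an absolute constant $\gamma>0$, and for every $C>0$ a constant $K$, such that any two conservative solutions with energies at most $C$ satisfy
\begin{equation*}
d_\infty(X_1(t),X_2(t))\le K(1+|t|)\,d_\infty(X_1(0),X_2(0))^\gamma,\qquad t\in\Real.
\end{equation*}
\end{theorem}

If the initial measures have no singular part, the right-hand side is bounded by a multiple of $(1+|t|)\norm{u_1(0)-u_2(0)}_{H^1}^\gamma$.

The problem posed in \cite{CGH} is to find a metric in which the flow has a Lipschitz constant $\alpha(t)$ with $\alpha(0)=1$. The two theorems solve it with $\alpha$ of polynomial growth.

\begin{corollary}\label{cor:metric}
For $0<\theta\le1$ and data $X_j=X_j(0)$ with energies at most $C$, let
\begin{equation*}
d^{(\theta)}(X_1,X_2)=\sup_{s\in\Real}\frac{d(X_1(s),X_2(s))}{(1+|s|)^{1+\theta}},\qquad
d_*(X_1,X_2)=\sup_{s\in\Real}\frac{d_\infty(X_1(s),X_2(s))}{1+|s|}.
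\end{equation*}
These metrics satisfy $d\le d^{(\theta)}\le K\max(d,d^{\theta\gamma})$ and $d_\infty\le d_*\le Kd_\infty^\gamma$. Moreover,
\begin{align*}
d^{(\theta)}(X_1(t),X_2(t))&\le(1+|t|)^{1+\theta}d^{(\theta)}(X_1,X_2),\\
d_*(X_1(t),X_2(t))&\le(1+|t|)\,d_*(X_1,X_2).
\end{align*}
\end{corollary}

The last two inequalities use only $1+|s+t|\le(1+|s|)(1+|t|)$. The substance of the corollary is the upper bounds by the explicit metrics, which restate Theorems \ref{thm:main} and \ref{thm:sup}. Passing to a H\"older estimate, or to another metric, cannot be avoided.

\begin{proposition}\label{prop:example}
There is a constant $K$ such that for every $0<\eps\le\frac14$ one can find conservative solutions with energies at most $5$ for which
\begin{equation*}
d(X_1(0),X_2(0))\le K\eps,\qquad d(X_1(t),X_2(t))\ge t\sqrt\eps\quad\text{for all }t\ge K\log(1/\eps).
\end{equation*}
\end{proposition}

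Taking $\eps=e^{-t/K}$, we see that the best Lipschitz constant for $d$ grows exponentially. Fixing $\eps$, we see that the power $1+\theta$ cannot be lowered below $1$, either in \eqref{eq:main} or in a Lipschitz estimate for a metric that dominates $d$ and is finite where $d$ is. The example also shows that a bound which is polynomial in $t$ has H\"older exponent at most $\frac12$. Our $\gamma$ is much smaller than that. We do not know whether \eqref{eq:main} holds with the right-hand side $K(1+|t|)\max(\delta,\delta^{1/2})$.

The proof uses the Lax pair in place of Gronwall's lemma. Along a characteristic, the transfer matrices of the Lax pair may grow exponentially. However, for each small disc of spectral parameters there is a point of the initial line from which the transfer matrix to $(t,x)$ is polynomially bounded. For a parameter near $\la$, one may think of the starting point of a peakon with speed $\la$ that arrives at $(t,x)$. We compare the two solutions at these points and glue the comparisons together. This leaves a small neighborhood of $\la=0$, corresponding to high frequencies, and positivity of the spectral measures shows that it has little influence on $u$ and $p$.

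The Lax pair goes back to \cite{CH}. Its extension to conservative solutions and the associated Weyl theory are due to Eckhardt and Kostenko \cite{EK1,EK2,E}, and Section \ref{sec:weyl} derives what we need in Lagrangian variables. Our main tool, Lemma \ref{lem:dich}, is a quantitative form of the lemma behind de Branges' ordering theorem \cite[Theorem 35]{dB}. The device of subtracting a common Cauchy integral before applying it comes from the same proof. Section \ref{sec:local} contains the central estimate and the proof of Theorem \ref{thm:sup}. Theorem \ref{thm:main} is proved in Section \ref{sec:wass}. The function theory is collected in Appendix \ref{app:hol}, and Proposition \ref{prop:example} is proved in Appendix \ref{app:peak}.

We close with some conventions. The symmetry $(u,\mu)(t)\mapsto(au,a^2\mu)(at)$, $a\ne0$, changes $d$ and $d_\infty$ by bounded factors. In Sections \ref{sec:weyl}--\ref{sec:wass} we therefore assume that \emph{all energies are at most $1$ and $t\ge0$}. The letters $K,k,c$ then denote positive absolute constants, which may vary between occurrences. We write $F(x)=\mu((-\infty,x))$, $\omega=|\im\la|$, and $\Sigma=[-8,8]$.

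\section{Spectral transformation: weak conservative solutions}\label{sec:weyl}

\subsection{The Lax pair in Lagrangian variables}
We recall the description of the flow from \cite{HR}; see also \cite[Section 3]{CGH}. Set
\begin{equation*}
y(0,\xi)=\sup\{x\mid x+F(0,x)<\xi\},\quad H(0,\xi)=\xi-y(0,\xi),\quad U(0,\xi)=u(0,y(0,\xi)).
\end{equation*}
The label $\xi$ may be shifted by a constant. These functions evolve by
\begin{equation*}
y_t=U,\qquad U_t=-Q,\qquad H_t=U^3-2PU,
\end{equation*}
where
\begin{gather*}
P(t,\xi)=\frac14\int_\Real e^{-|y(t,\xi)-y(t,\xi')|}(U^2y_\xi+H_\xi)(t,\xi')\,d\xi',\\
P_\xi=Qy_\xi,\qquad Q_\xi=(P-\tfrac12U^2)y_\xi-\tfrac12H_\xi.
\end{gather*}
On bounded time intervals, $y-\xi$, $U$, and $H$ are bounded and Lipschitz continuous. One has $U=u(t,y)$, $P=p(t,y)$, and $\mu=y_\#(H_\xi d\xi)$. With $h=H_\xi-U^2y_\xi$,
\begin{equation}\label{eq:constraint}
y_\xi\ge0,\qquad h\ge0,\qquad y_\xi h=U_\xi^2.
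\end{equation}
In particular $|U|\le1$, $|Q|\le P\le\frac12$, and $2|UU_\xi|\le H_\xi$. At $t=0$ the functions $y,U,H$ are $1$-Lipschitz, and $y(0,\xi')-y(0,\xi)\ge\xi'-\xi-1$ for $\xi'\ge\xi$.

For $\la\neq0$ and $\Phi=(\phi,\chi)^T$, consider the system
\begin{equation}\label{eq:lax}
\Phi_\xi=\sA\Phi,\qquad\Phi_t=\sB\Phi,
\end{equation}
where
\begin{equation*}
\sA=\frac1{4\la}\begin{pmatrix}2U_\xi&-4y_\xi\\H_\xi-(\la-U)^2y_\xi&-2U_\xi\end{pmatrix},\qquad
\sB=\begin{pmatrix}0&1\\ \frac14\big((\la-U)^2+U^2-2P\big)&0\end{pmatrix}.
\end{equation*}
The spectral parameter of \cite{E} is $1/(2\la)$. The identities
\begin{equation*}
y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12h+(U^2-P)y_\xi,\qquad h_t=2(U^2-P)U_\xi
\end{equation*}
give $\sA_t-\sB_\xi+[\sA,\sB]=0$. Suppose a solution of the first equation in \eqref{eq:lax} at $t=0$ is continued by the second. Then $\Phi_\xi-\sA\Phi$ solves the second equation with zero data, and so it vanishes. Hence for points $z,z'$ of the $(t,\xi)$-plane there is a transfer matrix with $\Phi(z')=T(z',z)\Phi(z)$. It is holomorphic in $\la\ne0$, real for real $\la$, and has determinant one. For $|\la|\le20$,
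\begin{equation}\label{eq:crude}
|T((t,\xi),(0,\xi))|\le e^{Kt},\qquad|T((0,\xi'),(0,\xi))|\le e^{K|\xi'-\xi|/|\la|}.
\end{equation}

\subsection{The Weyl solutions}

\begin{lemma}\label{lem:weyl}
For nonreal $\la$ the system \eqref{eq:lax} has nontrivial solutions $\Phi_\pm=(\phi_\pm,\chi_\pm)^T$ that decay as $\xi\to\pm\infty$. They are unique up to constant factors. At every point $(t,\xi)$ we have $\phi_\pm\neq0$ and
\begin{equation}\label{eq:m}
m_\pm:=\frac{\chi_\pm}{\phi_\pm}=\pm\Big(\frac{\la-U}2+\int\frac{d\upsilon_\pm(s)}{s-\la}\Big),
\end{equation}
where $\upsilon_\pm$ are positive measures on $\Sigma$ whose masses add up to $P-\frac12U^2$. For $|\la|\le20$ and $\pm(\xi'-\xi)\ge0$,
\begin{equation}\label{eq:decay}
|\Phi_\pm(t,\xi')|\le K\omega^{-2}e^{-c\omega^2|y(t,\xi')-y(t,\xi)|}|\Phi_\pm(t,\xi)|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. The first equation in \eqref{eq:lax} is invariant under a simultaneous change of sign of $\xi,y,U,H,\la$, so it suffices to treat the upper sign. For $\im\la=\omega>0$ and any solution, $\mathcal J=\im(\bar\phi\chi)$ satisfies
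\begin{equation}\label{eq:flux}
\mathcal J_\xi=-\omega\big(\tfrac14y_\xi|\phi|^2+|\la|^{-2}\mathcal Q\big),\qquad
\mathcal Q=y_\xi|\chi|^2-U_\xi\re(\bar\phi\chi)+\tfrac14h|\phi|^2.
\end{equation}
By \eqref{eq:constraint}, $\mathcal Q\ge0$ and $y_\xi\mathcal Q=|\la\phi_\xi|^2$. The bracket is therefore at least $|\phi\phi_\xi|$, and $\mathcal J-\frac\omega2|\phi|^2$ is nonincreasing in $\xi$.

Write $\chi/\phi=\frac12(\la-U)+n$, and take a solution with $n=0$ at $\xi=b$. For $\xi\le b$ the monotonicity gives $\mathcal J>0$, hence $\phi\ne0$, and also $\im n\ge0$. The function $n$ solves
\begin{equation*}
\la n_\xi=\tfrac14(H_\xi+2UU_\xi)+\big((\la-U)y_\xi-U_\xi\big)n+y_\xi n^2.
\end{equation*}
Thus
\begin{gather*}
n(\xi)=-\frac1\la\int_\xi^b\mathcal E(\xi,\xi')\big(\tfrac14(H_\xi+2UU_\xi)+y_\xi n^2\big)(\xi')\,d\xi',\\
\mathcal E(\xi,\xi')=\exp\Big(\frac{U(\xi')-U(\xi)}\la-\int_\xi^{\xi'}\Big(1-\frac U\la\Big)y_\xi\Big).
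\end{gather*}
For any $\la$ with $|\la|\ge8$ we have $|\mathcal E|\le2e^{-(y(\xi')-y(\xi))/2}$. The bound $|n|\le\frac12$ on $[\xi,b]$ then improves itself to $|n|\le2/|\la|$, so the latter holds for all $\xi\le b$. It follows that $n=\int(s-\la)^{-1}d\upsilon(s)$ for a positive measure on $\Sigma$ with mass
\begin{equation*}
-\lim_{\la\to\infty}\la n=\frac14\int_\xi^be^{y(\xi)-y(\xi')}(H_\xi+2UU_\xi)(\xi')\,d\xi'.
\end{equation*}

Normalize $\phi=1$ at $\xi=0$, and let $b\to\infty$ along a sequence for which the measures at $\xi=0$ converge. The solutions then converge for all $\xi$, and the limit satisfies \eqref{eq:m}. An integration by parts gives the sum of the two masses. By \eqref{eq:m} and \eqref{eq:flux},
\begin{equation*}
\tfrac\omega2|\phi_+|^2\le\mathcal J\le\big(\tfrac\omega2+\tfrac1\omega\big)|\phi_+|^2,\qquad
\mathcal J_\xi\le-\tfrac\omega4y_\xi|\phi_+|^2.
\end{equation*}
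This proves exponential decay and \eqref{eq:decay}. Two decaying solutions have zero Wronskian, which gives uniqueness. Finally, $\sB$ is bounded uniformly in $\xi$, so the time evolution preserves decay.
\end{proof}

We always normalize $\Phi_\pm$ so that $\Psi=(\Phi_-,\Phi_+)$ has determinant one. By \eqref{eq:m},
\begin{equation*}
g:=\phi_+\phi_-=\frac1{m_+-m_-}=\int\frac{d\rho(s)}{\la-s},
\end{equation*}
where $\rho$ is a probability measure on $\Sigma$. Expanding at infinity, we recover the solution from its moments:
\begin{equation}\label{eq:moments}
\int s\,d\rho=U,\qquad\int s^2d\rho=P+\tfrac12U^2.
\end{equation}
For $|\la|\le20$,
\begin{equation}\label{eq:herglotz}
|m_\pm|+|g|+|1/g|\le K\omega^{-1},\qquad|\Phi_+||\Phi_-|\le K\omega^{-3}.
\end{equation}

We say that $f$ has \emph{jump} $\sigma$ on an open set $I\subset\Real$ if, for each compact interval $I'\subset I$, the function $f-\int_{I'}(\la-s)^{-1}d\sigma(s)$ extends holomorphically across the interior of $I'$. Let $\sM=\frac12(\Phi_+\Phi_-^T+\Phi_-\Phi_+^T)$.

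\begin{lemma}\label{lem:jump}
At each point $(t,\xi)$, the jump of $\sM$ is a positive semidefinite matrix measure $\boldsymbol\rho$ on $\Sigma$ with mass at most $K$. Let $a,b$ be row vectors that are holomorphic near $I$ and real on $I$. Then $(a\Phi_+)(b\Phi_-)$ and $(a\Phi_-)(b\Phi_+)$ both have jump $a\boldsymbol\rho\, b^T$ on $I$.
\end{lemma}

\begin{proof}
For $v=(v_1,1)$ with $v_1\in\Real$,
\begin{equation*}
v\sM v^T=\big((v_1+m_-)^{-1}-(v_1+m_+)^{-1}\big)^{-1}
\end{equation*}
has negative imaginary part in the upper half-plane. By \eqref{eq:m}, the matrix $\sM+\frac14(\la-U)\operatorname{diag}(0,1)$ is holomorphic off $\Sigma$ and bounded by $K/|\la|$ for $|\la|\ge9$. The Herglotz representation gives the first claim. Next,
\begin{equation}\label{eq:J}
\Phi_+\Phi_-^T-\Phi_-\Phi_+^T=J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
so both products differ from $a\sM b^T$ by holomorphic functions. Multiplying a function by a holomorphic factor multiplies its jump by the same factor.
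\end{proof}

\subsection{Comparison at the initial time}
Consider two solutions whose labels are chosen so that
\begin{equation}\label{eq:close}
(|y_1-y_2|+|U_1-U_2|)(0,\xi)\le\eps(1+|\xi|)^2,\qquad\xi\in\Real.
\end{equation}
Normalize their Weyl solutions by $\phi^j_+=1$ and $\phi^j_-=g_j$ at the point $(0,0)$. Then $\Psi_j$ is holomorphic in $\la\in\Complex\setminus\Sigma$.

\begin{lemma}\label{lem:init}
Let $|\la|\le20$ be nonreal and put $\eps'=K\eps\omega^{-k}(1+|\xi|)^3$, with suitable $K$ and $k$. At the point $(0,\xi)$ we have $|\sM_1-\sM_2|\le\eps'$. If $\eps'\le1$, then also $|\Psi_2\Psi_1^{-1}-I|\le\eps'$.
\end{lemma}

\begin{proof}
At $t=0$ we have $H_{j,\xi}=1-y_{j,\xi}$ and $|\sA_j|\le K/\omega$. By \eqref{eq:close} and the product rule,
\begin{equation*}
\sA_2-\sA_1=\mathsf D_\xi+\mathsf D',\qquad|\mathsf D|+|\mathsf D'|\le K\eps\omega^{-1}(1+|\xi|)^2.
\end{equation*}
The Wronskian $\det(\Phi^1_\pm,\Phi^2_\pm)=\phi^1_\pm\phi^2_\pm(m^2_\pm-m^1_\pm)$ has derivative $\det(\Phi^1_\pm,(\sA_2-\sA_1)\Phi^2_\pm)$. Integrate this from $\xi$ to $\pm\infty$, and integrate the term with $\mathsf D_\xi$ by parts. With \eqref{eq:decay} and \eqref{eq:herglotz} we obtain
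\begin{equation*}
|m^1_\pm-m^2_\pm|\le K\eps\omega^{-k}(1+|\xi|)^2,
\end{equation*}
and the first claim follows.

Next, $(\log\phi_\pm)_\xi=\la^{-1}(\frac12U_\xi-y_\xi m_\pm)$, and $|(m_\pm)_\xi|\le K\omega^{-3}$ by \eqref{eq:lax}. Subtract the identities for the two solutions, integrate from $0$ to $\xi$, and integrate the term $(y_1-y_2)_\xi m^1_\pm$ by parts. This gives $|\Phi^2_\pm-\Phi^1_\pm|\le K\eps\omega^{-k}(1+|\xi|)^3|\Phi^1_\pm|$, as long as the factor on the right is at most one. Finally,
\begin{equation*}
|\Psi_2\Psi_1^{-1}-I|\le|\Phi^2_--\Phi^1_-||\Phi^1_+|+|\Phi^2_+-\Phi^1_+||\Phi^1_-|,
\end{equation*}
and \eqref{eq:herglotz} completes the proof.
\end{proof}

\section{The local estimate: polynomially long times}\label{sec:local}

Both theorems rest on the following pointwise statement. The weight in its hypothesis will allow us to compare solutions with different energies.

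\begin{proposition}\label{prop:local}
There is an absolute constant $\gamma_0>0$ with the following property. Let $0<\delta\le1$ and $x_0\in\Real$, and assume that
\begin{equation*}
(|u_1-u_2|+|p_1-p_2|)(0,x)\le\delta(1+|x-x_0|),\qquad x\in\Real.
\end{equation*}
Then $(|u_1-u_2|+|p_1-p_2|)(t,x_0)\le K\delta^{\gamma_0}$ for $0\le t\le\delta^{-\gamma_0}$.
\end{proposition}

In Subsections \ref{sub:transfer}--\ref{sub:measures} we assume \eqref{eq:close} and fix $t$, where
\begin{equation*}
\eps=\La^{-N},\qquad0\le t\le\La^{1/8}.
\end{equation*}
The constants $K,k,c$ will not depend on $N$, and $\eps_*$ denotes any quantity of the form $\La^k\eps$. Only finitely many of these occur. We choose the absolute constant $N$ so that all of them are at most $\La^{-1}$, and then assume that $\La$ is sufficiently large.

Let $z_1=(t,0)$, and choose $z_2=(t,\xi_2)$ with $y_2(z_2)=y_1(z_1)$. Then $|\xi_2|\le K(1+t)$.

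\subsection{Bounded transfer matrices}\label{sub:transfer}
The first step concerns the first solution only.

\begin{lemma}\label{lem:transfer}
Let $s_0\in\Real$ with $\frac1{2\La}\le|s_0|\le9$. There is a label $\xi$ with $|\xi|\le\La^8$ such that $|T_1(z_1,(0,\xi))|\le\La^k$ on the disc $D=\{|\la-s_0|\le\La^{-4}\}$.
\end{lemma}

\begin{proof}
We drop the index $1$. For $|\xi|\le\La^8$ put
\begin{equation*}
T=T((0,\xi),z),\qquad W_\pm=\Phi_\pm(0,\xi)\Phi_\mp(z)^T.
\end{equation*}
By \eqref{eq:J}, $W_+-W_-=TJ$. Let $\boldsymbol\rho$ be the matrix measure at $z$. By Lemma \ref{lem:jump}, both $W_\pm$ have jump $T\boldsymbol\rho$ on $\Real\setminus\{0\}$, and $T\boldsymbol\rho\,T^T$ is the matrix measure at $(0,\xi)$ there. The Cauchy--Schwarz inequality shows that $T\boldsymbol\rho$ has total variation at most $K$. Hence
\begin{equation*}
R=\int_{|s-s_0|\le1/(4\La)}\frac{T(s)\,d\boldsymbol\rho(s)}{\la-s}\quad\text{satisfies}\quad|R|\le\frac K\omega.
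\end{equation*}
The functions $f_\pm=W_\pm-R$ are holomorphic for $|\la-s_0|<\frac1{4\La}$. They depend continuously on $\xi$, locally uniformly in $\la$, because $T$ does. By \eqref{eq:herglotz}, $|W_+||W_-|\le K\omega^{-6}$, so
\begin{equation}\label{eq:min}
\min(|f_+|,|f_-|)\le K\omega^{-3}.
\end{equation}

Let $\xi\ge0$. From \eqref{eq:crude}, \eqref{eq:decay}, and \eqref{eq:herglotz},
\begin{equation}\label{eq:onesided}
|f_+|\le K\omega^{-5}e^{Kt-c\omega^2\xi}+K\omega^{-1}.
\end{equation}
On the disc $|\la-s_0|\le\frac1{8\La}$, Lemma \ref{lem:strip}(i) gives $\log|f_+|\le K\La$. Since $f_-=f_+-TJ$, \eqref{eq:crude} gives $\log|f_-|\le K\La^9$ there. Apply Lemma \ref{lem:dich} with $\zeta=8\La(\la-s_0)$, $\tau=K\La$, and $\tau'=K\La^9$. Its hypothesis involves only points with $\omega\ge\La^{-4}$, where we use \eqref{eq:min}. We conclude that $f_+$ or $f_-$ is bounded by $\La^k$ on all of $D$.

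For $\xi=\La^8$ this bound holds for $f_+$. Indeed, \eqref{eq:onesided} gives it where $\omega\ge\La^{-3}$, and Lemma \ref{lem:strip}(ii), with $\tau=K\La$ and $\varrho=\frac1{16\La}$, extends it to $D$. For $\xi\le0$ the same arguments apply with the signs interchanged.

Thus, for a suitable $k$, the two closed sets $\{\xi\mid\max_D|f_\pm|\le\La^k\}$ are nonempty and cover the interval $[-\La^8,\La^8]$. They must have a common point. At this point $|T^{-1}|=|T|=|f_+-f_-|\le2\La^k$ on $D$.
\end{proof}

\subsection{Gluing: a holomorphic relation between the solutions}\label{sub:glue}
Call a function \emph{tame} if $\log|f|\le K\La^9+k\log^+(1/\omega)$ on the part of its domain where $|\la|\le20$. Sums and products of a bounded number of tame functions are tame. Put $\omega_0=\La^{-15}$. If $f$ is tame and holomorphic on a closed disc of radius $\La^{-5}$, then Lemma \ref{lem:strip} gives at its center
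\begin{equation}\label{eq:tame}
\log|f|\le K\La^9\qquad\text{and}\qquad|f|\le K\Big(\eps+\sup_{\omega\ge\omega_0}|f|\Big).
\end{equation}

\begin{lemma}\label{lem:glue}
There is a matrix function $E$, holomorphic for $|\la|>\La^{-1}$ and real for real $\la$, such that $\tilde\phi_\pm=(1,0)E\,\Phi^2_\pm(z_2)$ and $\tilde g=\tilde\phi_+\tilde\phi_-$ have the following properties.
\begin{enumerate}
\item[(i)] The functions $\tilde\phi_\pm$ are tame.
\item[(ii)] If $\omega\ge\omega_0$ or $|\la|\ge12$, then $\tilde\phi_\pm/\phi^1_\pm(z_1)=1+O(\eps_*)$. This quotient is holomorphic at infinity.
\item[(iii)] If $|\la|\le20$, then $|\tilde g-g_1(z_1)|\le\eps_*\omega^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_\alpha$ run through the multiples of $\La^{-4}/4$ with $\frac1{2\La}\le|s_\alpha|\le9$. Let $D_\alpha$ and $\xi_\alpha$ be the discs and labels from Lemma \ref{lem:transfer}, and put
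\begin{equation*}
T_\alpha=T_1(z_1,(0,\xi_\alpha)),\qquad Z_\alpha=T_\alpha\,(\Psi_2\Psi_1^{-1})(0,\xi_\alpha)\,T_\alpha^{-1}.
\end{equation*}
Add an index $\infty$, with $D_\infty=\Complex\setminus\Sigma$ and $Z_\infty=I$. By \eqref{eq:crude} and \eqref{eq:herglotz}, $Z_\alpha^{\pm1}$ is tame. By Lemmas \ref{lem:init} and \ref{lem:transfer},
\begin{equation}\label{eq:Z}
Z_\alpha=I+O(\eps_*)\qquad\text{on }D_\alpha\cap\{\omega\ge\omega_0\}.
\end{equation}
The matrix $E_\alpha=Z_\alpha\Psi_1(z_1)\Psi_2(z_2)^{-1}$ has determinant one and is holomorphic on all of $D_\alpha$, because
\begin{equation}\label{eq:Ea}
E_\alpha=T_\alpha\,T_2((0,\xi_\alpha),z_2),\qquad\alpha\neq\infty.
\end{equation}

Take a smooth partition of unity $\{\psi_\alpha\}$ on $\{|\la|\ge\La^{-1}\}$ that is invariant under conjugation and satisfies $\sum|\nabla\psi_\alpha|\le K\La^4$. We may arrange that $\supp\psi_\alpha$ has distance more than $\La^{-5}$ from the complement of $D_\alpha$. The function $E_\alpha E_\beta^{-1}-I=Z_\alpha Z_\beta^{-1}-I$ is holomorphic and tame on $D_\alpha\cap D_\beta$. By \eqref{eq:tame} and \eqref{eq:Z}, it is $O(\eps_*)$ on $\supp\psi_\alpha\cap\supp\psi_\beta$.

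Hence $\hat E=\sum\psi_\alpha E_\alpha$ equals $(I+O(\eps_*))E_\beta$ on $\supp\psi_\beta$. Since $\sum\bar\partial\psi_\alpha=0$, the matrix $q=(\bar\partial\hat E)\hat E^{-1}$ is $O(\eps_*)$, and it vanishes for $|\la|\ge10$. As in Cartan's lemma on holomorphic matrices, we remove this error by a factor close to the identity. The equation
\begin{equation*}
V(\la)=I-\frac1\pi\int_{\La^{-1}<|\la'|<10}\frac{(Vq)(\la')}{\la-\la'}\,d^2\la'
\end{equation*}
has a unique bounded continuous solution, by contraction. It satisfies $\bar\partial V=-Vq$ and $|V-I|\le\eps_*/(1+|\la|)$. By uniqueness, $V(\bar\la)=\overline{V(\la)}$. Thus $E=V\hat E$ is holomorphic and real on the real axis, and on $\supp\psi_\beta$,
\begin{equation}\label{eq:E}
E=(I+O(\eps_*))E_\beta,\qquad E\Psi_2(z_2)=(I+O(\eps_*))Z_\beta\Psi_1(z_1).
\end{equation}

This gives (i). Together with \eqref{eq:Z} and \eqref{eq:herglotz}, it gives (ii) for $|\la|\le12$. For $|\la|\ge12$ the quotient in (ii) is $V_{11}+V_{12}m^1_\pm(z_1)$, and $m^1_\pm=O(\la)$.

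Finally, $\tilde g$ is the upper left entry of $E\sM_2(z_2)E^T$. We have $E_\infty\sM_2(z_2)E_\infty^T=\sM_1(z_1)$. For $\beta\ne\infty$, \eqref{eq:Ea} gives
\begin{equation*}
E_\beta\sM_2(z_2)E_\beta^T=\sM_1(z_1)+T_\beta(\sM_2-\sM_1)(0,\xi_\beta)T_\beta^T.
\end{equation*}
Now (iii) follows from \eqref{eq:E} and the first claim of Lemma \ref{lem:init}.
\end{proof}

\subsection{Comparison of the spectral measures}\label{sub:measures}
Lemma \ref{lem:glue} says nothing about $|\la|\le\La^{-1}$. We now show that no information is needed there.

\begin{lemma}\label{lem:static}
We have $|U_1(z_1)-U_2(z_2)|+|P_1(z_1)-P_2(z_2)|\le K\La^{-c}$.
\end{lemma}

\begin{proof}
Write $g_j$ and $\rho_j$ for the quantities at $z_j$, and set
\begin{equation*}
W_\pm=\phi^2_\pm(z_2)\,\tilde\phi_\mp,\qquad\text{so that}\quad W_+W_-=g_2\tilde g.
\end{equation*}

\emph{The measures.} Apply Lemma \ref{lem:jump} to the second solution at $z_2$, with the rows $(1,0)$ and $(1,0)E$. On $\{|s|>\La^{-1}\}$ the functions $W_\pm$ have a common jump $\sigma$, and $\tilde g$ has a jump $\tilde\rho$. These measures are supported in $\Sigma$, and $\left(\begin{smallmatrix}\tilde\rho&\sigma\\ \sigma&\rho_2\end{smallmatrix}\right)$ is positive semidefinite.

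Let $0\le\psi\le1$ be smooth, supported in $2/\La\le|s|\le9$, and equal to $1$ for $3/\La\le|s|\le8$, with $\psi^{(l)}=O(\La^l)$ for each $l$. By Lemma \ref{lem:glue}(iii) and \eqref{eq:boundary},
\begin{equation*}
\Big|\int s^l\psi\,d(\tilde\rho-\rho_1)\Big|\le\eps_*,\qquad l=0,1,2.
\end{equation*}
Put $\rho_1'=\psi\tilde\rho$, $\rho_2'=\psi\rho_2$, and $\sigma'=\psi\sigma$. Then $\rho_j'$ has mass at most $1+\eps_*$, and its first and second moments differ from those of $\rho_j$ by $O(1/\La)$. The measures $\varpi_\pm=\rho_1'+\rho_2'\pm2\sigma'$ are positive, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big(\int s^l\,d(\rho_1'-\rho_2')\Big)^2\le\varpi_+(\Real)\int s^{2l}d\varpi_-,\qquad l=1,2.
\end{equation}
In view of \eqref{eq:moments}, it suffices to prove that
\begin{equation}\label{eq:goal}
\Theta:=\int s^2d\varpi_-\le K\La^{-c}.
\end{equation}

\emph{Two holomorphic functions.} Define
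\begin{equation*}
\Gamma=1+\int\frac{s\,d\sigma'(s)}{\la-s},\qquad f_\pm=\la W_\pm-\Gamma.
\end{equation*}
The functions $f_\pm$ are holomorphic for $|\la|>3/\La$. As $\la\to\infty$, \eqref{eq:lax} and \eqref{eq:m} give
\begin{equation*}
(\log\phi_\pm)_t=\pm\tfrac12(\la-U)+O(1/\la),\qquad(\log\phi_\pm)_\xi=\mp\tfrac12y_\xi+O(1/\la).
\end{equation*}
Therefore
\begin{equation*}
\phi^j_\pm(z_j)=\phi^j_\pm(0,0)\exp\Big(\pm\tfrac12\big(\la t-y_j(z_j)+y_j(0,0)\big)+o(1)\Big).
\end{equation*}
Recall that $y_1(z_1)=y_2(z_2)$ and $|y_1-y_2|(0,0)\le\eps$. With Lemma \ref{lem:glue}(ii), we see that $f_\pm$ is holomorphic at infinity and $f_\pm(\infty)=O(\eps_*)$. We regard $f_\pm$ as functions of $\zeta=4/(\La\la)$ on the closed unit disc. They are tame, so $\log|f_\pm|\le K\La^9$ by \eqref{eq:tame} and the maximum principle.

One of them obeys a much better bound. Suppose that $\xi_2\ge0$. For $\omega\ge\omega_0$ and $|\la|\le1$, Lemma \ref{lem:glue}(ii), \eqref{eq:crude}, and \eqref{eq:decay} give
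\begin{equation*}
|W_+|\le2e^{Kt}|\Phi^2_+(0,\xi_2)||\Phi^1_-(0,0)|\le Ke^{Kt}\omega^{-k}.
\end{equation*}
Apply \eqref{eq:tame} at the points with $|\zeta|=1$. It follows that $\log|f_+|\le K\La^{1/8}$ for $|\zeta|\le1$. If $\xi_2\le0$, the same holds for $f_-$.

Furthermore,
\begin{equation}\label{eq:sector}
|\Gamma|\le K\frac{|\la|}\omega,\qquad\text{and}\qquad|\la W_+||\la W_-|\le K\frac{|\la|^2}{\omega^2}\quad\text{if }\omega\ge\omega_0.
\end{equation}
So Lemma \ref{lem:dich} applies with $\tau=K\La^{1/8}$, $\tau'=K\La^9$, and $M=K\log\La$. It shows that one of $f_\pm$ is bounded by $K\log\La$ for $|\zeta|\le c\La^{-1/4}$. The rest of the proof is symmetric in the signs, so we assume that it is $f_+$. By the Schwarz lemma,
\begin{equation}\label{eq:fsmall}
|f_+|\le\La^{-1/9}\qquad\text{for }|\zeta|\le\La^{-3/8}.
\end{equation}

\emph{Case 1: $|f_-|\le e\La^{1/4}$ for $|\zeta|\le\La^{-1/2}$.} By the Schwarz lemma, both $f_\pm$ are $O(\La^{-1/4})$ on the circle $|\la|=20$. On this circle, then,
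\begin{equation*}
\Gamma^2=\la^2g_1g_2+O(\La^{-1/4}).
\end{equation*}
Let $a_j,b_j$ be the first and second moments of $\rho_j'$, and let $a,b$ be those of $\sigma'$. Compare the coefficients of $\la^{-1}$ and $\la^{-2}$. Up to errors $O(\La^{-1/4})$,
\begin{equation*}
2a=a_1+a_2,\qquad2b+a^2=b_1+b_2+a_1a_2.
\end{equation*}
We have $\Theta=b_1+b_2-2b$ and $\varpi_+(\Real)+\varpi_-(\Real)\le4+\eps_*$. With \eqref{eq:CS} we obtain
\begin{equation*}
4\Theta\le(a_1-a_2)^2+K\La^{-1/4}\le(4-\varpi_-(\Real))\,\Theta+K\La^{-1/4}.
\end{equation*}
Hence $\Theta^2\le64\,\varpi_-(\Real)\,\Theta\le K\La^{-1/4}$, which proves \eqref{eq:goal}.

\emph{Case 2: $|f_-|>e\La^{1/4}$ at some point with $|\zeta|\le\La^{-1/2}$.} Apply \eqref{eq:tsuji} to $f_-$, with $M=\La^{1/4}$, $r=\La^{-1/2}$, and $R=\La^{-3/8}$. This gives
\begin{equation*}
\pi\int_{2r}^{R/2}\frac{ds}{s\,\vartheta(s)}\le10\log\La.
\end{equation*}
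Since $\pi/80>1/30$, some circle in this range meets $\{|f_-|>\La^{1/4}\}$ in angular measure at least $\frac1{30}$. Write this circle as $|\la|=\ell$, and note that $\ell\le1$. By symmetry under conjugation, the intersection contains a set $B$ of angular measure at least $\frac1{100}$ on which $\frac1{400}\le\arg\la\le\pi-\frac1{400}$.

On $B$, \eqref{eq:sector} gives first $|\la W_-|\ge\frac12\La^{1/4}$ and then $|\la W_+|\le K\La^{-1/4}$. By \eqref{eq:fsmall}, $|\Gamma|\le K\La^{-1/9}$ on $B$. In the domain
\begin{equation*}
\big\{|\la|>\ell,\ \tfrac1{800}<\arg\la<\pi-\tfrac1{800}\big\}
\end{equation*}
we have $|\Gamma|\le K$, and the harmonic measure of $B$ at the point $2i\ell$ is at least $c$. The two-constants theorem yields $|\Gamma(2i\ell)|\le K\La^{-c}$. Put $w(s)=s^2/(s^2+4\ell^2)$. Then $\re\Gamma(2i\ell)=1-\int w\,d\sigma'$, and so
\begin{equation*}
\int w\,d\varpi_-\le\rho_1'(\Real)+\rho_2'(\Real)-2\int w\,d\sigma'\le K\La^{-c}.
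\end{equation*}
Since $s^2\le Kw(s)$ on $\Sigma$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Back to Eulerian variables}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $\ell=\sqrt\delta$ and $w(x)=1+|x-x_0|$. By \eqref{eq:mup}, there is a constant $c_0\in\Real$ such that, at time zero and for almost every $x$,
\begin{equation*}
F_1-F_2-c_0=\int_{x_0}^x\big(2(p_1-p_2)-u_1^2+u_2^2\big)dx'-2(p_1-p_2)_x.
\end{equation*}
The mean of the right-hand side over $[x,x+\ell]$ is $O(\ell w(x)^2)$. The increasing functions $\Xi_1=x+F_1$ and $\Xi_2=x+F_2+c_0$ therefore satisfy
\begin{equation*}
\Xi_2(x-\ell)-K\ell w(x)^2\le\Xi_1(x)\le\Xi_2(x+\ell)+K\ell w(x)^2.
\end{equation*}
Choose the labels so that $y_j(0,\cdot)$ is the generalized inverse of $\Xi_j$. These inverses are nondecreasing and $1$-Lipschitz. Hence, at time zero,
\begin{equation*}
|y_1-y_2|\le K\ell w(y_1)^2,\qquad|U_1-U_2|\le\delta w(y_1)+|y_1-y_2|^{1/2}.
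\end{equation*}
Now shift both labels by the same constant so that $y_1(t,0)=x_0$. Then $w(y_1(0,\xi))\le1+t+|\xi|$, and \eqref{eq:close} holds with $K(1+t)^2\delta^{1/4}$ in place of $\eps$.

Let $\La=\delta^{-1/(8N)}$. If $\La$ is large and $t\le\La^{1/8}$, this quantity is at most $\La^{-N}$, and Lemma \ref{lem:static} gives the claim. If $\La$ is bounded, the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Let $\delta=d_\infty(X_1(0),X_2(0))>0$. If $\delta\le1$ and $t\le\delta^{-\gamma_0}$, apply Proposition \ref{prop:local} at every $x_0$. Otherwise $(1+t)\delta^{\gamma_0}\ge1$, and it suffices to note that $d_\infty\le K$.
\end{proof}

\section{The Wasserstein metric: solutions with different energies}\label{sec:wass}

In this section we prove Theorem \ref{thm:main}. We use $|p_x|\le p$, $\nu\ge2p\,dx\ge u^2dx$, and the equation
\begin{equation}\label{eq:G}
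G_t=-u\nu+\tfrac23u^3+S,\qquad S=e^{-|\cdot|}*\big(\tfrac23u^3-u_xp_x-2pu\big),\qquad|S|\le Kp;
\end{equation}
see \cite[Sections 2 and 3.4]{CGH}. For weak solutions the equation holds in the sense of distributions. It follows from $G=2F+2p_x$, $F_t=-u\nu$, and $(u^2)_t=-\frac23(u^3)_x-2up_x$. After inserting $\nu=4p-2u^2-2p_{xx}$, we denote its right-hand side by $\mathcal N(u,p)$.

\subsection{Reduction to small distances}
By \eqref{eq:G}, $|G_t|\le KG_x$ as measures. Therefore
\begin{equation}\label{eq:speed}
|\Y(t,\eta)-\Y(0,\eta)|\le Kt.
\end{equation}
With $\delta=d(X_1(0),X_2(0))$, this gives
\begin{equation}\label{eq:trivial}
d(X_1(t),X_2(t))\le\delta+K(1+t)\max(A_1,A_2).
\end{equation}
We may assume that $\gamma_0\le1$. Put $\gamma_1=\gamma_0/20$ and $\gamma=\gamma_1/40$. We will show that, for sufficiently small $\delta>0$,
\begin{equation}\label{eq:short}
d(X_1(t),X_2(t))\le K\delta^\gamma,\qquad0\le t\le\delta^{-\gamma}.
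\end{equation}
This implies \eqref{eq:main}. Indeed, if $t>\delta^{-\gamma}$, then $1\le(1+t)^\theta\delta^{\theta\gamma}$ and \eqref{eq:trivial} suffices. It also suffices if $\delta$ is not small.

By \eqref{eq:trivial}, we may assume in the proof of \eqref{eq:short} that $\max(A_1,A_2)\ge\delta^{2\gamma}$. Then both $A_j$ are at least $\frac12\delta^{2\gamma}$, and $\kappa=A_1/A_2$ satisfies $|\kappa-1|\le\delta^{1/2}$. The metric $d$ compares the first solution with a dilation of the second. Accordingly, let
\begin{equation*}
(\hat u,\hat p,\hat G)(t,x)=(u_2,p_2,G_2)(t,\kappa x),\qquad\hat\Y=\Y_2/\kappa,\qquad r_t=|\Y_1-\hat\Y|(t,\cdot).
\end{equation*}
Then $|A_1\Y_1-A_2\Y_2|=A_1r_t$ and $\hat u\circ\hat\Y=u_2\circ\Y_2$, and likewise for $p$. The functions $u_1,\hat u,p_1^{1/2},\hat p^{1/2}$ are bounded and $\frac12$-H\"older continuous, with absolute constants.

\subsection{Uniform estimates}
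At time zero, let $f=|u_1-\hat u|+|p_1^{1/2}-\hat p^{1/2}|$. The definition of $d$ and the H\"older continuity give
\begin{equation*}
\norm{r_0}\le\delta^{1/2},\qquad\int_0^1(f\circ\Y_1+f\circ\hat\Y)\,d\eta\le K\delta^{1/4}.
\end{equation*}
The maps $\Y_1$ and $\hat\Y$ push Lebesgue measure forward to measures that dominate $p_1dx$ and $\kappa\hat p\,dx$, respectively. Moreover, $f^2\le K(p_1+\hat p)$. Hence
\begin{equation*}
\norm{f}_{L^\infty}^5\le K\int_\Real f^3dx\le K\delta^{1/4}.
\end{equation*}

Given $x_0$, the translate $u_2(t,x+(\kappa-1)x_0)$ is again a conservative solution. It agrees with $\hat u$ at $x=x_0$, and differs from $\hat u$ by at most $K|\kappa-1|^{1/2}(1+|x-x_0|)$. The same is true for $p$. Apply Proposition \ref{prop:local} to the first solution and this translate, with $K\delta^{1/20}$ in place of $\delta$. As $x_0$ is arbitrary,
\begin{equation}\label{eq:uniform}
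\norm{u_1-\hat u}_{L^\infty}+\norm{p_1-\hat p}_{L^\infty}\le K\delta^{\gamma_1},\qquad0\le t\le\delta^{-\gamma}.
\end{equation}

\subsection{Estimates for $\Y$}
Let $\Delta$ denote the difference of an expression at $(u_1,p_1)$ and at $(\hat u,\hat p)$. Since $p_1$, $\hat p$, and their second derivatives are measures of mass at most $K$, \eqref{eq:uniform} gives
\begin{equation*}
\norm{\Delta p}_{H^1}^2=\int\Delta p\,(\Delta p-\Delta p_{xx})\le K\delta^{\gamma_1}.
\end{equation*}
It follows that $\Delta(u^3)$, $\Delta(pu)$, and $\Delta(up_x)$ are $O(\delta^{\gamma_1/2})$ in $L^1(\Real)$. For the remaining terms of $\mathcal N$, use
\begin{equation*}
u_xp_x=(up_x)_x-up_{xx},\qquad\Delta(up_{xx})=\hat p_{xx}\Delta u+(u_1\Delta p_x)_x-u_{1,x}\Delta p_x.
\end{equation*}
The dilation inserts powers of $\kappa$ into \eqref{eq:G} and replaces the kernel by $\kappa e^{-\kappa|\cdot|}$. So $\kappa^2\hat G_t-\mathcal N(\hat u,\hat p)$ is a measure of total variation $O(|\kappa-1|)$. Altogether,
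\begin{equation*}
(G_1-\kappa^2\hat G)_t=f_0+(f_1)_x,
\end{equation*}
where at each time $f_0$ and $f_1$ are measures of total variation $O(\delta^{\gamma_1/2})$.

Mollify in $x$ at scale $\ell=\delta^{\gamma_1/4}$. This changes the bounded monotone functions $G_1$ and $\hat G$ by $O(\ell)$ in $L^1(\Real)$, and it makes the right-hand side $O(\ell)$ in $L^1(\Real)$. The $L^1$ distance between two distribution functions equals that between their generalized inverses, so
\begin{equation*}
A_1^2\int_0^1r_t\,d\eta=\norm{(G_1-\kappa^2\hat G)(t)}_{L^1(\Real)}\le K\delta^{1/2}+K(1+t)\ell\le K\delta^{9\gamma}.
\end{equation*}
Thus $\int_0^1r_t\,d\eta\le K\delta^{5\gamma}$. By \eqref{eq:speed}, $r_t^2\le r_t(r_0+Kt)$, whence
\begin{equation*}
\norm{r_t}^2\le\norm{r_0}^2+Kt\int_0^1r_t\,d\eta\le K\delta^{4\gamma}.
\end{equation*}
Finally, \eqref{eq:uniform} and the H\"older continuity control the other terms of the metric:
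\begin{equation*}
d(X_1(t),X_2(t))\le K\big(\delta+\delta^{\gamma_1/2}+\norm{r_t}+\norm{r_t}^{1/2}\big)\le K\delta^\gamma.
\end{equation*}
This is \eqref{eq:short}, and Theorem \ref{thm:main} is proved.\qed

\appendix

\section{Holomorphic functions with bounds off the real axis}\label{app:hol}

The functions below may be matrix valued; we use only that $\log|f|$ is subharmonic. We first quote two classical estimates.

Let $I\subset[-10,10]$ be open, and let $k$ be a positive integer. Suppose that $f$ is holomorphic for $\re\la\in I$, $0<\omega<1$, satisfies $|f|\le M\omega^{-k}$ there, and has jump $\sigma$ on $I$. Then, by \cite[Theorem 3.1.11]{Hor} and its proof,
\begin{equation}\label{eq:boundary}
\Big|\int\varphi\,d\sigma\Big|\le KM\norm{\varphi}_{C^{k+1}},\qquad\varphi\in C_c^\infty(I),
\end{equation}
where $K$ depends only on $k$.

The second is the Carleman--Tsuji inequality \cite[Theorems III.67 and III.68]{Tsuji}. Let $f$ be holomorphic near $\{|\zeta|\le R\}$, and let $M>0$. Let $\vartheta(s)$ be the angular measure of $\{|f|>M\}$ on the circle $|\zeta|=s$, with the convention that $\vartheta(s)=\infty$ if this set contains the whole circle. Then, for $0<r\le R/4$,
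\begin{equation}\label{eq:tsuji}
\max_{|\zeta|\le r}\log^+\frac{|f|}M\le K\exp\Big(-\pi\int_{2r}^{R/2}\frac{ds}{s\,\vartheta(s)}\Big)\max_{|\zeta|\le R}\log^+\frac{|f|}M.
\end{equation}

\begin{lemma}\label{lem:strip}
Let $f$ be holomorphic on the closed disc with center $\la_*$ and radius $\varrho\le1$. Suppose that $\log|f|\le\tau+k\log^+(1/\omega)$ there, where $\tau\ge2+\log(1/\varrho)$. Then, with $K$ depending only on $k$, the following hold.
\begin{enumerate}
\item[(i)] $\log|f(\la_*)|\le K\tau$.
\item[(ii)] If $a\ge-\tau$ and $\log|f|\le a$ wherever $\omega\ge\varrho/\tau$, then $\log|f(\la_*)|\le a+K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $\log|f(\la_*)|$ is at most the mean of $\log|f|$ over the disc, and this gives (i). For (ii), the integral of $\log|f|-a$ over the part of the disc where $\omega<\varrho/\tau$ is at most $K\varrho^2\tau^{-1}(\tau+\log(\tau/\varrho))\le K\varrho^2$.
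\end{proof}

In the next lemma it is important that the larger bound $\tau'$ enters only through its logarithm.

\begin{lemma}\label{lem:dich}
There is an absolute constant $c>0$ with the following property. Let $\tau,\tau'\ge3$, $M\ge1$, and $r=c\tau^{-2}$. Let $f_\pm$ be holomorphic near the closed unit disc, with $\log|f_+|\le\tau$ and $\log|f_-|\le\tau'$ on it. Suppose that
\begin{equation*}
\min(|f_+|,|f_-|)\le M\qquad\text{whenever }r\le|\zeta|\le1\text{ and }|\sin\arg\zeta|\ge\frac1{8\log\tau'}.
\end{equation*}
Then one of the functions $f_\pm$ is bounded by $eM$ on the whole disc $|\zeta|\le r$.
\end{lemma}

\begin{proof}
Let $\vartheta_\pm$ be the angular measures associated with $f_\pm$ and $M$. Suppose that $f_-$ exceeds $eM$ somewhere in $|\zeta|\le r$. By \eqref{eq:tsuji},
\begin{equation*}
\pi\int_{2r}^{1/2}\frac{ds}{s\,\vartheta_-(s)}\le\log(K\tau').
\end{equation*}
The radii $s\in[2r,\frac12]$ with $\vartheta_-(s)\le1/\log\tau'$ therefore form a set of measure at most $K$ with respect to $ds/s$. The angles excluded in the hypothesis have total measure less than $1/\log\tau'$. So every other circle contains an admissible point where $|f_-|>M$. At this point $|f_+|\le M$, and hence $\vartheta_+(s)\le2\pi$. A second application of \eqref{eq:tsuji} gives
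\begin{equation*}
\max_{|\zeta|\le r}\log^+\frac{|f_+|}M\le K\tau\sqrt r\le1,
\end{equation*}
provided that $c$ is small.
\end{proof}

\section{The asymmetric peakon-antipeakon example}\label{app:peak}

We prove Proposition \ref{prop:example}. For $a,b>0$, consider the data
\begin{equation*}
u(0,x)=(a-b)e^{-|x|},\qquad\mu(0)=(u^2+u_x^2)(0,x)\,dx+4ab\,\delta_0,
\end{equation*}
where $\delta_0$ is the Dirac mass at the origin. The energy is $2(a^2+b^2)$. By \cite[Section 3]{GH}, the conservative solution for $t>0$ is
\begin{equation*}
u(t,x)=\frac{a+br}{1-r}\,e^{-|x-q_+|}-\frac{b+ar}{1-r}\,e^{-|x-q_-|},
\end{equation*}
where
\begin{equation*}
r=e^{-(a+b)t},\qquad q_+=at+\log\frac{a+br}{a+b},\qquad q_-=-bt-\log\frac{b+ar}{a+b}.
\end{equation*}
Let $a,b\in[\frac34,\frac54]$, let $t$ be large, and let $|x|\le t/2$. Then $x$ lies between the peaks, at distance at least $t/4-K$ from each. The left peak carries the energy $2b^2$ up to an exponentially small error. Thus $F(t,x)=2b^2+O(e^{-t/4})$ and $p_x(t,x)=O(e^{-t/4})$, so that
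\begin{equation*}
G(t,x)=2F+2p_x=4b^2+O(e^{-t/4}),\qquad|x|\le t/2.
\end{equation*}

Let $X_1$ correspond to $(a,b)=(1+\eps,1-\eps)$, and $X_2$ to $(a,b)=(1-\eps,1+\eps)$. Both have energy $4(1+\eps^2)\le5$, so $A_1=A_2=:A$. At time zero they have the same $\mu$, $p$, and $\Y$, while $|u_1-u_2|\le4\eps$. Hence $d(X_1(0),X_2(0))\le4A\eps$.

The two values of $4b^2$ differ by $16\eps$. For $t\ge K\log(1/\eps)$ we therefore have
\begin{equation*}
G_2(t,-t/2)-G_1(t,t/2)\ge8\eps.
\end{equation*}
Whenever $A^2\eta$ lies between these two values, $\Y_1(t,\eta)\ge t/2$ and $\Y_2(t,\eta)\le-t/2$. We conclude that
\begin{equation*}
d(X_1(t),X_2(t))\ge A\norm{\Y_1-\Y_2}\ge t\sqrt{8\eps},
\end{equation*}
as required.\qed

\end{document}
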